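# Equivalence of MSO-transductions of transfinite words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalence of MSO-transductions is known to be decidable over finite words and over $\omega$-words. We prove that it is decidable over words of arbitrary countable ordinal length. Unlike MSO satisfiability, this problem does not reduce to words of length below $\omega^\omega$: two transductions may agree on all these words and differ at length $\omega^\omega$. We show that inequivalent transductions always differ below $\omega^{\omega\cdot2}$. We also decide agreement below $\omega^\omega$, and functionality of transductions with parameters.

## 1 Introduction

An MSO-transduction describes an output word by monadic second-order formulas evaluated in an input word. Over finite words, these transductions have the power of deterministic two-way transducers [10], and their equivalence is decidable by a theorem of Gurari [12]. Decidability has since been extended to finite trees [11], to functions from $\omega$-words to $\omega$-words [2], and to functions from $\omega$-words to trees [1].

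**Transfinite words.** Büchi showed that MSO remains decidable over words indexed by countable ordinals [5]. These words are a natural setting for transductions, since operations as simple as $w\mapsto ww$ already lead out of the $\omega$-words. Earlier work deals with rational relations of transfinite words [8], with equality of two individual words given by expressions [4, 16], and with the dimension of MSO interpretations over countable chains [14]. To our knowledge, decidability of equivalence was open for MSO-transductions of transfinite words.

The classical procedure [11, 12] guesses two output positions with different letters, and uses Parikh's theorem to check that they have the same index. A transfinite index can have arbitrarily many coefficients in Cantor normal form, so this check no longer fits into a fixed number of counters. The next examples show two further obstacles.

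**Example 1.1.** Over the alphabet $\{a\}$, let $f$ write one $a$ for each limit position of its input, followed by the input itself. On $a^\alpha$ with $\alpha<\omega^\omega$, the limit positions have an order type $\delta$ with $\delta+\alpha=\alpha$, so $f(a^\alpha)=a^\alpha$. However, $f(a^{\omega^\omega})=a^{\omega^\omega\cdot2}$. Thus $f$ differs from the identity, but not on any word built from letters by concatenation and $\omega$-power.

**Example 1.2.** The transductions mapping $a^\alpha\#a^\beta$ to $a^{\alpha+\beta+\alpha+\beta}$ and to $a^{\beta+\alpha+\alpha+\beta}$ are equivalent. Indeed, only the leading term of the first half matters, and $\alpha+\beta$ and $\beta+\alpha$ have the same leading term. Hence equivalent transductions may produce the same output limit from different parts of the input.

**Contributions.** For MSO-transductions whose inputs and outputs have arbitrary countable ordinal length, we prove that:

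- equivalence is decidable (Theorem 2.4);
- inequivalent transductions differ on a word of length below $\omega^{\omega\cdot2}$;
- agreement below $\omega^\omega$ is decidable, and so is functionality in the presence of parameters.

**Proof techniques.** Each limit of the output comes from a limit of the input, called its origin. We call an output limit *tame* if it is preceded by an ordinal power of a word from a fixed finite set, and *wild* otherwise. Our first main step shows that, for a suitable finite set, equivalent transductions give the same origin to each wild limit. Between consecutive wild limits, a difference can be located with boundedly many counters, but it may consist of two powers with different ordinal exponents. Our second main step decides whether such a difference occurs.

We rely throughout on Shelah's composition method [15]. Lemma 3.1 is a logical counterpart of the known description of two-way runs along idempotent factorizations, see [3] for finite words and [7] for $\omega$-words. The types of the stable words of Lemma 2.2 are the ordinal idempotents of the algebraic theory of countable words, see [9].

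**Structure of the paper.** Section 2 contains the definitions and the main statement. Section 3 describes the output near its limits. Section 4 matches wild limits, and Section 5 compares order types. Section 6 assembles the algorithm.

## 2 MSO-transductions of transfinite words

This section recalls what we need about transfinite words and their logic, and states the main theorem.

**Notations.** All ordinals are countable. A *word* $u$ is a map from an ordinal $|u|$ to a finite alphabet. Products, powers $u^\alpha$, prefixes, suffixes and factors $u[\alpha,\beta)$ have their usual meaning. The *supremum* of a set of positions is its least strict upper bound.

We write $\operatorname{otp}(A)$ for the order type of a well-ordered set $A$. Its *degree* $\deg A$ is the largest $\gamma$ with $\omega^\gamma\le\operatorname{otp}(A)$, and $\deg\emptyset=-\infty$. The degree of a word is that of its length. Inside a well-order, $\operatorname{otp}(A\cup B)$ is at most the natural sum $\operatorname{otp}(A)\oplus\operatorname{otp}(B)$ [6]. In particular, the degree of a finite union is the maximum of the degrees.

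**Germs and regular words.** A *limit* of $u$ is a limit ordinal $\lambda$ with $0<\lambda\le|u|$. It is *in* the factor $u[\alpha,\beta)$ if $\alpha<\lambda\le\beta$. The *rank* of a nonzero ordinal is the last exponent of its Cantor normal form.

Two words of limit length have the same *germ* if they have a common nonempty suffix. We write $[u]$ for the germ of $u$. The germ of a limit $\lambda$ of $u$ is that of $u[0,\lambda)$, and we say that it *occurs* in $u$. It determines the rank of $\lambda$. We often use the following observations, for nonempty $y$ and $z$.

- The germs occurring in $z^\omega$ are $[z^\omega]$, of rank $\deg z+1$, and those occurring in $z$, of rank at most $\deg z$.
- If $[y^\omega]=[z^\omega]$, then $y^\omega$ and $z^\omega$ are suffixes of each other, so they have the same factors.

A word is *regular* if it is obtained from the letters and the empty word by concatenation and $\omega$-power.

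**Lemma 2.1.**

1. A regular word $u$ has finitely many suffixes, its factors are regular, and finitely many germs occur in it. For each limit $\lambda$ of $u$, we can write $u=xv^\omega y$ with $v$ nonempty and $|xv^\omega|=\lambda$.
2. If every germ occurring in $u$ has the form $[v^\omega]$, then $u$ is regular.
3. If $u$ has $K$ suffixes and $z^K$ is a factor of $u$, then $z^\omega$ is a factor of $u$.

*Proof.* Item 1 is a direct induction on an expression for $u$.

For item 2, use induction on $|u|$. Only the limit case needs an argument. Here $u=xv^\omega$, and the proper prefix $xv$ is regular by induction. Hence so are $x$, $v$ and $u$.

For item 3, let $z^Ks$ be a suffix of $u$. Two of the suffixes $z^is$ with $0\le i\le K$ are equal. So some suffix $t$ satisfies $t=z^jt$ with $j\ge1$, and $z^\omega$ is a prefix of $t$. ∎

**Monadic second-order logic.** Formulas use the order and the letter predicates. The *$\rho$-type* of a word, possibly with distinguished positions, is the set of formulas of quantifier rank at most $\rho$ that it satisfies. There are finitely many $\rho$-types. We always take $\rho\ge2$, and use three classical facts [5, 15].

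- **(F1)** Satisfiability of MSO over words is decidable.
- **(F2)** The $\rho$-type of a product is determined by the sequence of the $\rho$-types of its factors. This also holds with distinguished positions. In particular, types have a product and an $\omega$-power, both computable.
- **(F3)** Every word of limit length can be written $xu_1u_2\cdots$, where the $u_i$ are nonempty and have the same idempotent $\rho$-type.

By (F2), (F3) and induction on the length, every word has the type of a regular word. So every satisfiable sentence has a regular model. MSO can express that a set is finite, and that a position has a given finite rank. For a given regular $x$, induction on its expression shows that MSO can express that a factor equals $x$, or is a power of $x$.

A nonempty word $z$ is *$\rho$-stable* if all its powers $z^\alpha$ with $\alpha\ge1$ have the same $\rho$-type. By induction on $\alpha$, this holds exactly when the type $\zeta$ of $z$ satisfies $\zeta^\omega=\zeta$, which also implies $\zeta\zeta=\zeta$.

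**Lemma 2.2 (Pumping).** For every alphabet and every $\rho$, there is $N\ge1$ with the following property. Let $\Sigma_0$ be a set of letters, and suppose that the positions of $u$ labelled in $\Sigma_0$ have degree at least $N$. Then $u$ has the $\rho$-type of a product $xzy$ of regular words, where $z$ is $\rho$-stable and contains a letter of $\Sigma_0$.

*Proof.* Let $N$ exceed the number of $\rho$-types, and let $Z$ denote the positions labelled in $\Sigma_0$. Suppose that $Z$ has degree at least $n+1$ in some word. Apply (F3) at the supremum of the first $\omega^{n+1}$ elements of $Z$. This gives a factor $u_1u_2\cdots$ whose terms have the same idempotent type, and $Z$ has degree $n$ in one of the $u_i$.

Starting from $u$ and iterating, we obtain $N$ nested factorizations. Two of them have the same idempotent $e$. Thus $e$ is the type of a factor of $u$ that meets $Z$, and $e=ae^\omega c$ for some types $a,c$.

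Put $a'=eae$ and $c'=e^\omega ce$. They lie in the finite monoid of the types $\tau$ with $e\tau e=\tau$, whose identity is $e$, and $a'c'=e$. Hence some positive power of $a'$ equals $e$. It follows that $(a')^\omega=e^\omega$, and so $a'e^\omega=e^\omega$. Therefore $e=a'c'=e^\omega ce$. For $\zeta=ce^\omega$, we get
$$\zeta^\omega=(ce\,e^\omega)^\omega=ce\,(e^\omega ce)^\omega=\zeta \qquad\text{and}\qquad e=e^\omega\zeta\,ce .$$
So the type of $u$ has the form $\tau\zeta\tau'$, and words of type $\zeta$ contain a letter of $\Sigma_0$. Choose regular words of types $\tau$, $\zeta$ and $\tau'$. ∎

**Definition 2.3.** An *MSO-transduction* $f$ consists of a number $k$ of copies, a sentence defining its domain, label formulas $\varphi_a^c(x)$ and order formulas $\varphi_\le^{c,d}(x,y)$, for output letters $a$ and $1\le c,d\le k$.

On an input $w$ of the domain, the *nodes* are the pairs $(p,c)$ such that some $\varphi_a^c(p)$ holds. The position $p$ is the *origin* of the node. We require that each node has one label and that the order formulas well-order the nodes. The resulting word is $f(w)$, and we identify its positions with the nodes.

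These requirements are decidable by (F1). A set of nodes is coded by $k$ sets of input positions, and a limit is coded by the set of positions below it. Hence MSO formulas over $w$ can quantify over sets of nodes and over limits of $f(w)$. Two transductions are *equivalent* if they define the same partial function.

**Theorem 2.4.** Equivalence of MSO-transductions of transfinite words is decidable.

Equality of domains is decidable by (F1). From now on, we fix transductions $f$ and $g$ with the same domain $L$, and $h$ stands for either of them.

## 3 Limits of the output

This section describes how a limit of the input produces limits of the output. Let $q\ge2$ bound the quantifier ranks of the formulas of $f$ and $g$. In Sections 3 and 4, *type* and *stable* refer to rank $q+1$.

A *frame* is a triple $F=(\sigma,e,\sigma')$ of types such that $e$ is the idempotent type of a nonempty word, $\sigma e=\sigma$, and the words of type $\sigma e^\omega\sigma'$ belong to $L$. An *$F$-factorization* is a factorization
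$$w=x\,u_1u_2\cdots\,y$$
where $x$ has type $\sigma$, each *block* $u_i$ has type $e$, and $y$ has type $\sigma'$. Its *limit* is $|xu_1u_2\cdots|$.

By (F3), every limit of a word $w\in L$ is the limit of such a factorization. If $w$ is regular, Lemma 2.1 lets us take all the blocks equal.

The *origin* of a limit $\lambda$ of $h(w)$ is the least $b$ such that the nodes below $\lambda$ with origin less than $b$ are cofinal in $\lambda$. It is a limit of $w$, since each position is the origin of finitely many nodes.

**Lemma 3.1 (Passes).** Fix $h$ and a frame $F$. There are $m\ge0$ and nonempty words $\langle u,v\rangle_j$, for $1\le j\le m$ and $u,v$ of type $e$, such that the following holds for every $F$-factorization with limit $b$.

1. The word $h(w)$ has exactly $m$ limits $\lambda_1<\dots<\lambda_m$ of origin $b$. Put $\lambda_0=0$. Every node with origin in a block lies in some $[\lambda_{j-1},\lambda_j)$, and is then said to belong to *pass* $j$. For $p$ in $u_i$, whether $(p,c)$ is a node of pass $j$ depends only on $F$, $c$ and the $q$-type of $(u_i,p)$.
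2. For each $j$, there are consecutive intervals $S_4,S_5,\dots$ of $h(w)$ whose union has supremum $\lambda_j$. The interval $S_i$ consists of nodes of pass $j$ with origin in $u_iu_{i+1}$, and it spells $\langle u_i,u_{i+1}\rangle_j$. These intervals contain all nodes of pass $j$ with origin in $u_5u_6\cdots$.

Moreover, $m$ is bounded by a constant computable from $f$ and $g$.

*Proof.* Define the *colour* of a node $(p,c)$ with $p$ in $u_i$ as the pair formed by $c$ and the $q$-type of $(u_i,p)$. Each block is preceded by a word of type $\sigma$ and followed by a word of type $e^\omega\sigma'$. Since $e$ is a $(q+1)$-type, all blocks have nodes of the same colours. With $F$ fixed, (F2) gives the following.

- The label of a node depends only on its colour.
- The order of the nodes of one block depends only on that block.
- The order between nodes of blocks $i<i'$ depends only on their colours and on whether $i'=i+1$.

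Write $\chi\to\chi'$ if nodes of colour $\chi$ precede the nodes of colour $\chi'$ that lie at least two blocks later. We have $\chi\to\chi$, since otherwise the output would contain an infinite descending sequence. So the supremum $\lambda(\chi)$ of the nodes of colour $\chi$ is a limit. Any set of such nodes that meets infinitely many blocks is cofinal in it.

If $\chi\to\chi'$, then $\lambda(\chi)\le\lambda(\chi')$. Otherwise every node of colour $\chi$ is at least $\lambda(\chi')$, and so $\lambda(\chi)>\lambda(\chi')$. Let $\lambda_1<\dots<\lambda_m$ be the values of the $\lambda(\chi)$. It follows that $m$ and the partition of the colours by value depend only on $F$. It also follows that the nodes of a colour with value $\lambda_j$ lie in $[\lambda_{j-1},\lambda_j)$. The number of colours bounds $m$.

Fix $j$ and consider only nodes of pass $j$. Call a node of block $i+1$ *early* if it precedes some node of block $i$, and *late* otherwise. This depends only on its colour. Since $\chi\to\chi'$ for all colours of the pass, the nodes of blocks $1,\dots,i$ together with the early nodes of block $i+1$ form an initial segment $I_i$ of the pass.

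For $i\ge2$, the set $S_i=I_i\setminus I_{i-1}$ consists of the late nodes of block $i$ and the early nodes of block $i+1$. It is nonempty, and the word that it spells depends only on $u_i$ and $u_{i+1}$. This defines $\langle u_i,u_{i+1}\rangle_j$.

A node with origin in $x$ or $y$ compares in the same way with all nodes of a given colour in blocks $2,3,\dots$. If it is below $\lambda_j$, it therefore precedes a node of pass $j$ in block $2$. It then precedes all nodes of pass $j$ in blocks $4,5,\dots$. So $S_4,S_5,\dots$ are consecutive intervals of $h(w)$. This proves item 2, which implies that $\lambda_j$ has origin $b$.

Conversely, let $\lambda$ have origin $b$. The nodes below $\lambda$ with origin in the blocks are cofinal in $\lambda$, while those from finitely many blocks are not. So some colour $\chi$ has a set of nodes that is cofinal in $\lambda$ and meets infinitely many blocks. Hence $\lambda=\lambda(\chi)$. ∎

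Suppose that $w=xuy\in L$. At a limit in $u$, we can choose the blocks inside $u$. The frame then depends on $x$ and $y$ only through their types $\tau$ and $\tau'$. So the output limits with origin in $u$, and the intervals of nodes just below them, depend only on $\tau$, $u$ and $\tau'$. We refer to this as *locality*.

Let $G(\tau,u,\tau')$ be the set of germs of these limits, for both $f$ and $g$. For a block $u$ of a frame $F$, put $G_F(u)=G(\sigma,u,e^\omega\sigma')$.

**Corollary 3.2.**

1. If $w$ is regular, so is $h(w)$. For regular $u$ and $v$, the word $\langle u,v\rangle_j$ is regular, and $G(\tau,u,\tau')$ is a finite set of germs $[z^\omega]$ with $z$ regular.
2. A germ occurring in $\langle u,v\rangle_j$ occurs in $\langle u,u\rangle_j$ or in $\langle v,v\rangle_j$. A germ occurring in $\langle u,u\rangle_j$ belongs to $G_F(u)$.

*Proof.* If $w$ is regular, each germ occurring in $h(w)$ has the form $[\langle v,v\rangle_j^\omega]$, so Lemma 2.1(2) applies. The rest of item 1 follows by choosing regular words for the contexts.

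For item 2, take $u_i=u$ and $u_{i+1}=v$ with $i\ge4$. A limit of $S_i$ has its origin in one of these two blocks. By Lemma 3.1 at that origin, an interval just below the limit consists of nodes from this block alone. By locality, these nodes still form an interval of $S_i$ when the other block is replaced by any word of type $e$. Both assertions follow. ∎

**Lemma 3.3 (Degrees).** A set $A$ of nodes of $h(w)$ has the same degree as the set $Z$ of its origins.

*Proof.* We use induction on $\operatorname{otp}(Z)$. The claim is clear if $Z$ is finite. If $\operatorname{otp}(Z)$ is not a power of $\omega$, split $Z$ into finitely many sets of smaller order type.

Suppose that $\operatorname{otp}(Z)=\omega^\gamma$ with $\gamma\ge1$, and take a factorization with limit $\sup Z$. By induction, every subset of $A$ whose origins are bounded in $Z$ has degree less than $\gamma$. Apart from one such subset, $A$ is the union over the passes of the ordered sums $\sum_{i\ge4}(A\cap S_i)$. Each sum has order type at most $\omega^\gamma$, so $\deg A\le\gamma$.

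Let $\delta<\gamma$. Infinitely many blocks meet $Z$ in a set of degree at least $\delta$. By induction, for some pass, infinitely many sets $A\cap S_i$ have degree at least $\delta$. So $\deg A\ge\delta+1$. As $\delta$ was arbitrary, $\deg A\ge\gamma$. ∎

The last lemma of this section shows that iterating a stable word only creates powers of finitely many words.

**Lemma 3.4 (Towers).** Let $z$ be regular and stable, and let $xzy\in L$, where $x$ and $y$ have types $\tau$ and $\tau'$. There is a finite set $X$ of regular words such that, for all $n<\omega$, every germ of $G(\tau,z^{\omega^n},\tau')$ has the form $[t^\beta]$ with $t\in X$ and $\beta$ a limit ordinal.

*Proof.* By Corollary 3.2, we may assume $n\ge2$. Let $\zeta$ be the type of $z$, and put $u=z^\omega$ and $\alpha=\omega^{n-1}$. Then $z^{\omega^n}$ is a product of occurrences $u_\beta$ of $u$, for $\beta<\alpha$.

Consider the frame $F=(\tau\zeta,\zeta,\tau')$. For $\beta\ge1$, the occurrence $u_\beta$ has the same context types as a block of $F$. So it has the same nodes as a block $u$, in the same order, and we assign them the same passes. Let $t_j$ be the word spelled by its nodes of pass $j$. This word depends neither on $\beta$ nor on $n$.

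Every position $p$ of $u$ is followed within $u$ by a suffix $z^\omega$. By stability, appending a power of $z$ to $(u,p)$ does not change its $q$-type. Hence, for $1\le\beta<\beta'$, the nodes of $u_\beta$ and $u_{\beta'}$ compare as those of blocks $1$ and $3$ do in an $F$-factorization with all blocks equal to $u$. So the nodes of the $u_\beta$ with $\beta\ge1$ are ordered first by pass, and then by $\beta$.

A node with origin in $xu_0$ or $y$ compares in the same way with corresponding nodes of all the $u_\beta$ with $\beta\ge1$. If it precedes some node of pass $j$, it thus precedes one in $u_1$, and hence all those with $\beta\ge2$. Consequently, the nodes of pass $j$ with $\beta\ge2$ form an interval of the output, which spells $t_j^\alpha$. Taking $x$ and $y$ regular shows that $t_j$ is regular.

A limit with origin in $\prod_{2\le\beta<\alpha}u_\beta$ is a limit of one of these intervals. Its germ either has the form $[t_j^\beta]$ with $\beta$ a limit, or occurs in $t_j$. The remaining germs belong to $G(\tau,uu,\zeta\tau')$. Lemma 2.1 and Corollary 3.2 now give the finite set $X$. ∎

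## 4 Wild limits and their origins

This section proves that equivalent transductions agree on the origins of all output limits, except those that end a power of one of finitely many words.

**Definition 4.1.** Let $X$ be a finite set of nonempty regular words. A germ is *tame* if it equals $[x^\alpha]$ for some $x\in X$ and some limit ordinal $\alpha$, and *wild* otherwise. A limit is tame or wild according to its germ. The set $X$ is a *base* if only tame germs occur in its words.

Every finite set of nonempty regular words extends to a base: for each germ occurring in one of its words, add a factor $v$ of that word such that the germ is $[v^\omega]$.

If $X$ is a base, only tame germs occur in the powers of its words. So all limits sufficiently close below a tame limit are tame. This has two consequences:

- a limit of wild limits is wild;
- if $[z^\omega]$ is tame, then only tame germs occur in $z^\omega$.

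A base *synchronizes* $f$ and $g$ if, for every $w\in L$, there is an increasing bijection from the wild limits of $f(w)$ to those of $g(w)$ that preserves origins. This bijection must send the $i$-th wild limit of origin $b$ to the $i$-th wild limit of origin $b$. By Lemma 3.1, $i$ is bounded, so this correspondence is MSO-definable. Hence it is decidable whether a given base synchronizes $f$ and $g$, and it suffices to check the condition on regular words.

**Proposition 4.2.** If $f$ and $g$ agree on all regular words, then some base synchronizes them.

We first choose the base. From now on, the passes of a frame comprise those of $f$ and those of $g$. A pass $P$ is *bounded* if $\deg\langle u,u\rangle_P$ has a finite bound as $u$ ranges over regular blocks.

**Lemma 4.3.** There is a base $X$ such that, for every frame $F$ and every pass $P$ of $F$:

1. if $P$ is bounded, there is a regular block $r$ that maximizes $\deg\langle r,r\rangle_P$ among regular blocks, and such that $[\langle r,r\rangle_Q^\omega]$ is tame for every pass $Q$ of $F$;
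2. if $P$ is unbounded, there are regular blocks $r$ with $\deg\langle r,r\rangle_P$ arbitrarily large, and such that all germs of $G_F(r)$ are tame.

*Proof.* There are finitely many pairs $(F,P)$, so it suffices to put finitely many words into $X$ for each pair. If $P$ is bounded, choose a maximizing $r$ and add the words $\langle r,r\rangle_Q$.

Let $P$ be unbounded. In a block $u$, mark the origins of the nodes of pass $P$. The word $\langle u,u\rangle_P$ consists of the late nodes of one occurrence of $u$ and the early nodes of the next. By Lemma 3.3, its degree is that of the marked positions.

By Lemma 3.1(1), an MSO sentence expresses that a marked word has type $e$ and is correctly marked. Apply Lemma 2.2 to a marked block of large degree, with $\rho\ge q+1$ at least the quantifier rank of this sentence. We obtain correctly marked regular blocks $r_n=xz^{\omega^n}y$, where $z$ is stable and contains a mark. After erasing the marks, we have $\deg\langle r_n,r_n\rangle_P\ge n$.

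By locality, the germs of $G_F(r_n)$ with origin in $x$ or $y$ form a finite set independent of $n$. Lemma 3.4 covers the other germs. ∎

*Proof of Proposition 4.2.* Take $X$ from Lemma 4.3, and let $w\in L$ be regular. Given one or two limits of $w$, list in increasing order the wild output limits having these origins, and record the sequence of their origins. It suffices to show that $f$ and $g$ give the same sequence. We treat two limits $b_1<b_2$. For one limit, omit everything with index $2$.

Write $w=w_0v_1^\omega w_1v_2^\omega w_2$, where $v_i^\omega$ gives an $F_i$-factorization with limit $b_i$. We regard the passes of $F_1$ and $F_2$ as distinct, even if $F_1=F_2$. For a pass $P$ of $F_i$, put $z_P=\langle v_i,v_i\rangle_P$. Call $P$ *tame* or *wild* according to the germ $[z_P^\omega]$. We shall modify $w$ so that the wild passes of each $F_i$ can be recognized from the output alone.

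For each wild $P$, choose a block $r_P$ by Lemma 4.3. In the unbounded case, require $\deg\langle r_P,r_P\rangle_P>\deg z_P$. For $n\ge2$, let $U_i(n)$ be the following finite sequence of blocks:

- first $v_i$, repeated $n$ times;
- then, for each wild pass $P$ of $F_i$, the block $r_P$, repeated $n$ times if $P$ is bounded and twice otherwise.

For any pass $P$ of $F_i$, let $\pi_P(n)$ be the product of the words $\langle u,u'\rangle_P$ over the cyclically consecutive blocks $u,u'$ of $U_i(n)$. Consider the regular word
$$w'=w_0\,U_1(n_1)^\omega\,w_1\,U_2(n_2)^\omega\,w_2\in L .$$
On this input, the limit of pass $P$ has germ $[\pi_P(n_i)^\omega]$. Corollary 3.2 and Lemma 4.3 give two facts.

**(a)** The word $z_P^{\,n-1}$ is a factor of $\pi_P(n)$. Every germ occurring in $\pi_P(n)$ is tame or occurs in $z_P$.

**(b)** If $Q$ is tame, there are $\ell\ge1$ and a regular word $T$ in which only tame germs occur, such that every $\pi_Q(n)$ is a product of $\ell$ factors of $T$.

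For (b), let $T$ be the concatenation of $z_Q^\omega$, of the words $\langle r_P,r_P\rangle_Q^\omega$ for the bounded wild passes $P$ of the same frame, and of the finitely many words $\langle u,u'\rangle_Q$ used in $\pi_Q(n)$.

**Claim 4.4.** If $P$ is wild, each germ equals $[\pi_P(n)^\omega]$ for only finitely many $n$.

*Proof.* Suppose that infinitely many $n$ give the same germ, and let $y$ be one of the corresponding words $\pi_P(n)$. All finite powers of $z_P$ are factors of $y^\omega$. By Lemma 2.1(3), so is $z_P^\omega$. Its germ is wild and does not occur in $z_P$, so by (a) it does not occur in $y$. Hence $[z_P^\omega]=[y^\omega]$, and in particular $\deg y=\deg z_P$.

Put $t=\langle r_P,r_P\rangle_P$. If $P$ is unbounded, then $\deg y\ge\deg t>\deg z_P$, a contradiction.

If $P$ is bounded, all finite powers of $t$ are factors of $y^\omega$, hence of $z_P^\omega$. So $t^\omega$ is a factor of $z_P^\omega$. Since $\deg t\ge\deg z_P$, the germ $[t^\omega]$ does not occur in $z_P$, and therefore equals $[z_P^\omega]$. But the former is tame and the latter is wild. ∎

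**Claim 4.5.** Let $P$ be wild and $Q$ be tame. For all large enough $n$, we have $[\pi_P(n)^\omega]\ne[\pi_Q(n')^\omega]$ for every $n'$.

*Proof.* Let $K$ and $K'$ be the numbers of suffixes of $z_P^\omega$ and of $T$. Suppose that the two germs are equal. Then $z_P^{\,n-1}$ has an occurrence in $\pi_Q(n')^\omega$.

If this occurrence contains $K$ consecutive periods $\pi_Q(n')$, then $\pi_Q(n')^\omega$ is a factor of $z_P^\omega$ by Lemma 2.1(3). So $[\pi_P(n)^\omega]$ is one of the finitely many germs occurring in $z_P^\omega$. By Claim 4.4, this bounds $n$.

Otherwise the occurrence lies within $K+1$ periods, hence within a product of $(K+1)\ell$ factors of $T$. If $n-1\ge(K+1)\ell K'$, one of these factors contains $z_P^{K'}$. Then $z_P^\omega$ is a factor of $T$, which contradicts (b). Both bounds on $n$ are independent of $n'$. ∎

By locality, the germs of the limits of $f(w')$ and $g(w')$ whose origin is neither of the two displayed limits of $w'$ form a finite set $G$, independent of $n_1$ and $n_2$. Let $H_i$ be the set of germs $[\pi_P(n_i)^\omega]$ for the wild passes $P$ of $F_i$.

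By the two claims, we can choose $n_1$ so that $H_1$ avoids $G$ and all germs $[\pi_Q(n')^\omega]$ with $Q$ tame. We then choose $n_2$ so that $H_2$ has the same property and also avoids $H_1$. In each of $f(w')$ and $g(w')$, the limits with germ in $H_i$ are now exactly the limits of the wild passes of $F_i$. Since $f(w')=g(w')$, the wild passes of $F_1$ and $F_2$ interleave in the same way for $f$ and $g$ on $w'$.

It remains to see that the passes are ordered in the same way on $w$ and on $w'$. Take a colour $\chi$ of a pass of $F_1$ and a colour $\chi'$ of a pass of $F_2$, and ignore the first block of the second factorization. By (F2), the order between a node of colour $\chi$ and one of colour $\chi'$ depends only on these colours and on the types of $w_0,v_1,w_1,v_2,w_2$. It is thus the same on both inputs, and it determines the order of the two limits. ∎

## 5 Comparing order types

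This section extends the counting argument of [11, 12] by one comparison of order types.

**Proposition 5.1.** Let $\varphi$ be an MSO formula about $w\in L$, sets $A,Y_1,\dots,Y_s$ of nodes of $f(w)$, and sets $B,Y'_1,\dots,Y'_s$ of nodes of $g(w)$. Suppose that $\varphi$ forces the $Y_i$ and $Y'_i$ to be finite. One can decide whether $\varphi$ has a model in which
$$|Y_i|=|Y'_i|\ \text{ for all } i \qquad\text{and}\qquad \operatorname{otp}(A)\ne\operatorname{otp}(B).$$
If such a model exists, there is one with $|w|<\omega^{\omega\cdot2}$. One can also decide whether there is one with $|w|<\omega^\omega$.

Two ordinals differ exactly when, for some $\gamma$, the coefficients of $\omega^\gamma$ in their Cantor normal forms differ. We therefore only need to compare degrees with a single ordinal $\gamma$. We first compute all possible outcomes of these comparisons.

**Profiles and atoms.** Fix an alphabet, sets of letters $\Sigma_1,\dots,\Sigma_m$ and a quantifier rank $\rho$. In a word $u$, let $Z_i$ be the set of positions labelled in $\Sigma_i$, and let $d_i(u)$ be its degree. The *$\gamma$-profile* of $u$ consists of its $\rho$-type and of the vector of signs $\kappa\in\{<,=,>\}^m$ that compares each $d_i(u)$ with $\gamma$.

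An *atom* is either a letter, or a product $u=u_1u_2\cdots$ of nonempty words of the same idempotent $\rho$-type in which the order type of each nonempty $Z_i$ is a power of $\omega$. In the second case, a nonempty $Z_i$ meets every $u_n$, and
$$d_i(u)=\sup_n\,\bigl(d_i(u_n)+1\bigr). \tag{1}$$

Any $\omega$-product of nonempty words of the same idempotent type becomes an atom after finitely many terms are removed. By (F3) and induction on the length, every word is a finite product of atoms. Let $\Theta_\gamma$ be the set of $\gamma$-profiles of atoms.

**Lemma 5.2.** The set $\Theta_0$ is computable. The set $\Theta_{\gamma+1}$ is a computable function of $\Theta_\gamma$, and this function does not depend on $\gamma$. For all limit ordinals $\gamma$, the sets $\Theta_\gamma$ are equal and computable.

*Proof.* The profiles of letters are immediate, so we consider infinite atoms. Below, $e$ ranges over the idempotent types of nonempty words.

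*Zero.* The profiles are the pairs $(e^\omega,\kappa)$, where $\kappa_i$ is $>$ if words of type $e$ contain a letter of $\Sigma_i$, and $<$ otherwise. They are realized by the atoms $u^\omega$.

*Successors.* In a finite product, types multiply and signs combine by maximum. So the $\gamma$-profiles of all nonempty words are computable from $\Theta_\gamma$. If $u$ has $\gamma$-profile $(e,\kappa)$, then the atom $u^\omega$ has $(\gamma+1)$-profile $(e^\omega,\kappa)$.

Conversely, suppose that an atom $u_1u_2\cdots$ with terms of type $e$ has $(\gamma+1)$-profile $(e^\omega,\kappa)$. By (1), the word $u_1\cdots u_n$ has $\gamma$-profile $(e,\kappa)$ for large $n$.

*Limits.* Call $I\subseteq\{1,\dots,m\}$ *pumpable* in $e$ if, for each $i\in I$, there is a regular word $x_iz_iy_i$ of type $e$ such that $z_i$ is $\rho$-stable, contains a letter of $\Sigma_i$, and contains no letter of $\Sigma_j$ for $j\notin I$. This is a decidable condition on types.

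Given $\kappa$, let $I_>$ be the set of indices with sign $>$, and $I_\ge$ the set of those with sign $=$ or $>$. We claim that, for a limit $\gamma$, some atom with terms of type $e$ has signs $\kappa$ if and only if $I_>$ and $I_\ge$ are both pumpable in $e$.

Consider such an atom $u$. Let $I$ be $I_>$ or $I_\ge$, let $i\in I$, and put $Z=\bigcup_{j\notin I}Z_j$. Take $N$ from Lemma 2.2. There are $\delta<\gamma$ and a term $u_n$ in which $\deg Z\le\delta$ and $\deg Z_i>N+\delta$:

- If $I=I_\ge$, choose $\delta<\gamma$ bounding the degree of $Z$ in $u$. Since $N+\delta+1<\gamma$, equation (1) provides $u_n$.
- If $I=I_>$, equation (1) provides $u_n$ with $d_i(u_n)\ge\gamma$. It also shows that $Z$ has degree less than $\gamma$ in $u_n$.

The word $u_n$ is a product, indexed by an ordinal less than $\omega^{\delta+1}$, of factors that avoid $Z$ except possibly at their last position. If $Z_i$ had degree less than $N$ in all of them, its degree in $u_n$ would be at most $N+\delta$. Hence $Z_i$ has degree at least $N$ in some factor that avoids $Z$. Apply Lemma 2.2 to this factor, and replace its context in $u_n$ by regular words of the same types. This gives $x_iz_iy_i$, so $I$ is pumpable.

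Conversely, fix a regular word $u_0$ of type $e$. For a pumpable $I$ and an ordinal $\delta$, put
$$u_I(\delta)=u_0\prod_{i\in I}x_i\,z_i^{\omega^\delta}y_i .$$
This word has type $e$. For some finite $C$ independent of $\delta$, it satisfies $\delta\le d_i\le C+\delta$ for $i\in I$, and $d_i\le C$ for $i\notin I$.

Take $\delta_1<\delta_2<\cdots$ cofinal in $\gamma$, and form the product of the words $u_{I_>}(\gamma)\,u_{I_\ge}(\delta_n)$. In every tail of this product, $d_i$ exceeds $\gamma$ for $i\in I_>$, equals $\gamma$ for $i\in I_\ge\setminus I_>$, and is at most $C+1$ otherwise. Some tail is an atom, which proves the claim. ∎

There are finitely many profiles. So the families $\{\Theta_n:n<\omega\}$ and $\{\Theta_{\omega+n}:n<\omega\}$ are computable, and every $\Theta_\gamma$ belongs to one of them. The constructions above realize the profiles of $\Theta_n$ by regular atoms, and those of $\Theta_{\omega+n}$ by atoms of length below $\omega^{\omega\cdot2}$.

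*Proof of Proposition 5.1.* Let $K$ bound the numbers of copies and of passes of $f$ and $g$. A *decomposition* of a model of $\varphi$ consists of partitions $A=A_1\uplus\dots\uplus A_K$ and $B=B_1\uplus\dots\uplus B_K$, and of a finite factorization $w=w_1\cdots w_n$ into nonempty words, subject to the conditions below. A *piece* is the set of nodes of one $A_i$ or $B_i$ with origin in one $w_l$, when this set is nonempty.

- **(D1)** Every proper initial segment of a piece has its origins in a proper prefix of $w_l$.
- **(D2)** Distinct pieces of $A$ have distinct suprema, and likewise for $B$.
- **(D3)** Every origin of a node of some $Y_i$ or $Y'_i$ forms a factor $w_l$ of length one.

We record all the sets in the letters of $w$, and take as $Z_1,\dots,Z_{2K}$ the sets of origins of the $A_i$ and $B_i$. Atoms refer to this enriched word and to a rank $\rho$ fixed below.

*Step 1: for every $\rho$, every model has a decomposition into atoms.* We treat the prefix of length $b$, by induction on $b$. If $b$ is a successor, make the last letter a factor, and put its nodes in different parts.

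If $b$ is a limit, take an $F$-factorization with limit $b$. Put the nodes of $A$ and $B$ that belong to pass $j$ into $A_j$ and $B_j$. By (F3), some suffix of the enriched prefix is an atom that lies within the blocks and avoids the finitely many origins in (D3). Keep the partition on this suffix only. Each of its pieces has origins cofinal in $b$. By Lemma 3.1, the piece satisfies (D1), and its supremum is the limit of its pass.

In both cases, apply the induction hypothesis to the remaining prefix. Condition (D2) holds because limit suprema are distinguished by their origin and pass, and the other pieces are distinct singletons.

*Step 2: a decomposition into atoms determines the coefficients.* Consider a piece whose set of origins has degree $d$. By Lemma 3.3 and (D1), the piece has degree $d$, and its proper initial segments have smaller degree. So its order type is $\omega^d$.

List the pieces of $A$ by increasing suprema, and let $\eta_1,\dots,\eta_p$ be their degrees. We show by induction on $p$ that
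$$\operatorname{otp}(A)=\omega^{\eta_1}+\dots+\omega^{\eta_p}.$$
Let $A'$ be the union of the first $p-1$ pieces, of order type $\alpha$. The part of $A$ below $\sup A'$ is the union of $A'$ with a proper initial segment of the last piece. Its order type is between $\alpha$ and $\alpha\oplus\beta$ for some $\beta<\omega^{\eta_p}$. The rest of $A$ has order type $\omega^{\eta_p}$. The formula follows, since $(\alpha\oplus\beta)+\omega^{\eta_p}=\alpha+\omega^{\eta_p}$.

Hence the coefficient of $\omega^\gamma$ in $\operatorname{otp}(A)$ is the number of pieces of degree $\gamma$ listed after all pieces of larger degree. The same holds for $B$.

*Step 3: counting.* Write a *tag* on the first position of each factor. It consists of a vector of signs and a set of *selected* pieces of that factor. Let $\psi$ be an MSO sentence stating that:

- $\varphi$ holds, and the partitions and the tags describe a decomposition;
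- the selected pieces of $A$ are those with sign $=$ listed after all pieces of $A$ with sign $>$, and likewise for $B$.

This sentence does not depend on $\rho$. Choose $\rho$ so that the $\rho$-type of a factor, together with a tag, determines the type of the tagged factor at the quantifier rank of $\psi$.

For a set $\Theta$ of profiles, consider the finite sequences of pairs $(\theta,t)$ where $\theta\in\Theta$ and $t$ is a tag carrying the signs of $\theta$. By (F2), those whose product satisfies $\psi$ form an effectively regular language $R_\Theta$. By (D3), each pair determines its contribution to $|Y_i|$ and $|Y'_i|$.

By Steps 1 and 2, the required model exists if and only if, for some $\gamma$, a sequence of $R_{\Theta_\gamma}$ gives $|Y_i|=|Y'_i|$ for all $i$ and different numbers of selected pieces for $A$ and $B$. These are linear conditions on the Parikh image of a regular language, which is effectively semilinear [13]. They can therefore be decided for each of the finitely many sets $\Theta_\gamma$.

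The bound $\omega^{\omega\cdot2}$ follows from the remark after Lemma 5.2. Finally, if $|w|<\omega^\omega$, then only finite $\gamma$ matter, by Lemma 3.3. Conversely, a finite $\gamma$ yields a regular model. So restricting the test to $\{\Theta_n:n<\omega\}$ proves the last assertion. ∎

## 6 Deciding equivalence: proof of Theorem 2.4

We now compare the outputs between matched wild limits, and then give the algorithm.

**Lemma 6.1.** Given a base $X$ that synchronizes $f$ and $g$, one can decide whether $f$ and $g$ are equivalent.

*Proof.* A *stretch* of an output word is a factor that starts at $0$ or at a wild limit, and extends to the next wild limit, or to the end of the word if there is none. Since limits of wild limits are wild, the word is the product of its stretches.

Synchronization gives an MSO-definable increasing bijection between the stretches of $f(w)$ and those of $g(w)$. If matched stretches are equal, then $f(w)=g(w)$. Conversely, if $f(w)=g(w)$, the bijection is an automorphism of a well-order, hence the identity. So we must decide whether two matched stretches can differ.

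Choose $N\ge1$ larger than the degrees of the words of $X$. For $x\in X$, the word $\hat x=x^{\omega^{N-\deg x}}$ has length $\omega^N$. Cut a stretch $S$ at the multiples of $\omega^N$ into *cells*, of which the last may be shorter. A cell is *pure* if it equals some $\hat x$. A *segment* is either a cell that is not pure, or a maximal interval made of equal pure cells. Cells and segments are MSO-definable.

The sequence of segments of $S$ has length at most $\omega$. Otherwise the first $\omega$ segments would end at a limit $\lambda<|S|$. This limit is tame and has rank greater than $N$. So $S[0,\lambda)$ has a suffix $x^{\omega^\delta}$ with $x\in X$ and $\deg x+\delta>N$. This suffix is a power of $\hat x$ with a limit exponent, and all its occurrences of $\hat x$ after the first are cells. Hence all cells just below $\lambda$ lie in one segment, a contradiction.

A segment is determined by its length and its first cell. Give length $0$ to a missing segment. Then matched stretches $S$ and $S'$ differ if and only if, for some finite $n$, both have at least $n$ segments and one of the following holds:

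1. their $(n+1)$-th segments have different lengths;
2. the first cells of their $(n+1)$-th segments have different letters at the same offset $\delta<\omega^N$.

Both cases are instances of Proposition 5.1. The formula guesses $S$ and $S'$, and a finite initial sequence of segments in each. One cardinality equality, between the sets of first nodes of these segments, ensures that the two sequences have the same length $n$. In case 1, let $A$ and $B$ be the next segments.

In case 2, the formula guesses two nodes $o$ and $o'$ with different labels in the next cells. An offset has the form $\delta=\omega^{N-1}n_{N-1}+\dots+n_0$. Here $n_i$ counts the ordinals of rank $i$ in $(0,\delta]$ that lie above all those of greater rank. It is thus the size of an MSO-definable finite set. So $N$ further cardinality equalities express that $o$ and $o'$ have the same offset. Take $A=\{o\}$ and $B=\emptyset$, so that the condition on order types holds trivially. ∎

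*Proof of Theorem 2.4.* After checking equality of the domains, run two searches in parallel.

- Enumerate the finite sets of nonempty regular words, looking for a base that synchronizes $f$ and $g$.
- Enumerate the pairs $(w,u)$ of regular words, looking for one with $w\in L$, $f(w)=u$ and $g(w)\ne u$.

Each individual test is decidable by (F1). If $f$ and $g$ differ on a regular word, the second search succeeds by Corollary 3.2. Otherwise the first succeeds by Proposition 4.2. If a counterexample is found, reject. If a base is found, apply Lemma 6.1. ∎

A transduction *with parameters* may use free set variables in all its formulas. It has one output for each valuation that satisfies its domain formula, and it is *functional* if these outputs coincide on every input.

**Corollary 6.2.**

1. Inequivalent MSO-transductions differ on a word of length below $\omega^{\omega\cdot2}$.
2. It is decidable whether two MSO-transductions agree on all words of length below $\omega^\omega$.
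3. Functionality of MSO-transductions with parameters is decidable, as is equivalence of functional ones.

*Proof.* If the domains differ, they differ on a regular word. If no base synchronizes the transductions, they also differ on a regular word. In the remaining case, items 1 and 2 follow from the proof of Lemma 6.1 and the last two assertions of Proposition 5.1.

For item 3, record two valuations of the parameters in the input letters, and restrict the domain to the words where both are admissible. Functionality amounts to equivalence of the transduction using the first valuation and the one using the second. Two functional transductions are compared in the same way, after testing equality of their domains. ∎

## 7 Conclusion

Equivalence of MSO-transductions is decidable over all countable ordinals, the whole range of Büchi's theorem for countable well-ordered words. Regular inputs suffice to match the wild limits of the outputs. Longer inputs are needed only to compare the exponents of powers.

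Two questions remain. We give no complexity bound, since the synchronizing base is found by a search. We also do not treat outputs indexed by arbitrary countable linear orders. Such outputs may have nontrivial automorphisms, so an isomorphism between them need not follow the matching given by origins, and the proof of Lemma 6.1 does not apply.
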